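\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{The Spectrum Determines a Generic Local Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for fixed $k,q\ge2$ and all large $n$, a generic $k$-local Hamiltonian on $n$ sites of dimension $q$ is determined among all $k$-local Hamiltonians by its eigenvalues, up to one-site unitaries, permutations of the sites and transposition. This is the ``locality from the spectrum'' conjecture of Cotler, Penington and Ranard for $k$-local systems. We deduce it from an abstract criterion for the generic injectivity of invariant polynomial maps, in which hypersurface components of the critical locus are excluded by their asymptotics.
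\end{abstract}
\maketitle

\section{Introduction}

A many-body Hamiltonian is usually given together with a factorization of the Hilbert space into sites, and it is $k$-local if each of its terms involves at most $k$ sites. Without the factorization, its only invariant is its spectrum. Whether the sites and their interactions can be recovered from the spectrum is a basic inverse problem, and it underlies attempts to derive subsystems from dynamics; see \cite{ZLL,CS,LMS}. Recovery is not always possible, as the Kramers--Wannier and Jordan--Wigner dualities show.

Cotler, Penington and Ranard \cite{CPR} proposed that such dualities are exceptional: when the number of sites is large, almost every $k$-local Hamiltonian should have only one $k$-local description. They reduced generic finiteness and generic uniqueness to the existence of a single suitable example. They then found examples numerically for small systems, in the case of uniqueness within restricted classes of spin chains. To our knowledge, the statement for large systems has not been proved for any $k\ge2$. We prove it for every $k\ge2$ and every site dimension.

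The method comes from the theory of periodic operators. Following Liu \cite{Liu}, Fillman, Liu and Matos \cite{FLM} bound the number of irreducible factors of a Laurent polynomial by forcing every factor to reach certain distinguished points, computing the lowest degree components there, and comparing degrees. See \cite{FL} for later work on irreducibility. Here the polynomial is the common factor of the Jacobian minors of the map that sends a Hamiltonian to its spectrum. The number of local descriptions can change across its zero set, so we must show that it has no irreducible factors at all. The argument has four steps.
\begin{enumerate}
\item[1.] Select a projective line of diagonal Hamiltonians. Every irreducible factor must meet it.
\item[2.] Compute the asymptotics of the eigenvalues at each point of this line.
\item[3.] Show that one fixed direction avoids the tangent cones of the critical locus along the whole line.
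\item[4.] Use a degree argument and symmetry to conclude that the common factor is constant.
\end{enumerate}
After this, it is enough to prove uniqueness on one open set of Hamiltonians.

Two difficulties are specific to the many-body setting. For periodic operators, information on the potential is carried by the poles of the perturbation series in the quasimomentum \cite{FKT}. A spin system has finitely many eigenvalues and no such parameter. We construct a substitute, an additive function of the configuration that behaves like a free variable up to high degree. Secondly, a Hamiltonian with the same spectrum as a given one need not be close to it. We locate all such competitors through an extremal property of product states.

Section~\ref{sec:setting} states the results, and Section~\ref{sec:abstract} proves the abstract criterion. Section~\ref{sec:asym} develops the eigenvalue asymptotics. They are applied to the critical locus in Section~\ref{sec:crit} and to isospectral pairs in Section~\ref{sec:pairs}.

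\section{Setting and Statement of Main Results}\label{sec:setting}

Let a compact Lie group $G$ act linearly on a finite-dimensional real space $S$, and put $D=\dim S-\dim G$. Let $\chi:S\to\R^N$ be a polynomial map. A point of the complexification $S_\C$ is \emph{regular} if $d\chi$ has rank at least $D$ there. A point $H\in S$ is \emph{rigid} if $\{H'\in S:\chi(H')=\chi(H)\}=GH$. We use the following assumptions.
\begin{enumerate}[label={\rm($A_{\arabic*}$)}]
\item\label{A1} $\chi$ is proper and $G$-invariant, and its components are homogeneous.
\item\label{A2} A finite union of subspaces of dimension at most $D-2$ meets every orbit with infinite stabilizer.
\item\label{A3} There are $h_0,h_1,V\in S_\C$ and $\eta>0$ such that $Gh_1$ spans $S_\C$, and $t_0h_0+t_1h_1+\eps B$ is regular whenever $t\in\C^2$ is a unit vector, $0<\eps<\eta$, and $B\in S_\C$ satisfies $\|B-V\|<\eta$.
\item\label{A4} Some nonempty open subset of $S$ consists of rigid points.
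\end{enumerate}

\begin{theorem}\label{thm:abstract}
Under \ref{A1}--\ref{A4}, there is a nonzero polynomial on $S$ that vanishes at every point that is not rigid.
\end{theorem}

An operator on $(\C^q)^{\otimes n}$ is \emph{$k$-local} if it is a sum of operators each acting on at most $k$ tensor factors, or \emph{sites}. From Section~\ref{sec:asym} on, $S$ is the space of Hermitian $k$-local operators with the Hilbert--Schmidt norm, and
\[
\chi(H)=(\tr H,\tr H^2,\dots,\tr H^{q^n}).
\]
The group $G$ is generated by conjugation with $U_1\otimes\dots\otimes U_n$ for unitary $U_i$, permutations of the sites, and $H\mapsto H^{T}$. Thus $\dim G=n(q^2-1)$, and \ref{A1} holds.

\begin{theorem}\label{thm:main}
Let $k,q\ge2$ and $n\ge n_0(k,q)$. There is a nonzero polynomial $p$ on $S$ with the following property. If $p(H)\ne0$ and $H'\in S$ has the same eigenvalues as $H$, counted with multiplicity, then $H'\in GH$.
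\end{theorem}

\begin{remark}
The competitor $H'$ is arbitrary, and the Hamiltonians $H$ covered form an open dense set of full measure. We do not estimate $n_0$. The theorem makes no claim about subclasses of measure zero in $S$, such as nearest-neighbor chains.
\end{remark}

\section{Proof of Theorem~\ref{thm:abstract}}\label{sec:abstract}

\subsection{Technical Lemma}
Let $f$ be a polynomial with no zeros at regular points. Assumption \ref{A3} says that $V$ stays away from the tangent cone of $\{f=0\}$, uniformly along the projective line through $h_0$ and $h_1$. A degree argument turns this into a global statement.

\begin{lemma}\label{lem:nofactor}
Under \ref{A1} and \ref{A3}, the nonregular points form an algebraic subset of $S_\C$ of codimension at least two.
\end{lemma}

\begin{proof}
They form a proper algebraic subset. Let $f$ be the product of the irreducible polynomials defining its components of codimension one. Each element of $G$ multiplies $f$ by a constant.

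Let $H=h_0+\eps B$ with $\eps$ and $B$ as in \ref{A3}. For every $x\in\C$, the point $(H+xh_1)/\sqrt{1+|x|^2}$ is regular, and by homogeneity so is $H+xh_1$. The polynomial $x\mapsto f(H+xh_1)$ therefore has degree zero. These $H$ fill an open set, so $\partial_{h_1}f\equiv0$. The directions $K$ with $\partial_Kf\equiv0$ form a $G$-invariant subspace, which must be $S_\C$. Hence $f$ is constant.
\end{proof}

\subsection{Proof of the Theorem}
We use the dimension theory of semialgebraic sets \cite{BCR}. Removing a set of codimension two in order to compare fibers is a familiar device in rigidity theory; compare \cite{GHT}.

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $Z\subset S$ be the closed set of points that are nonregular or have infinite stabilizer. By Lemma~\ref{lem:nofactor} and \ref{A2}, it has codimension at least two. Generic orbits thus have dimension $\dim G$, so $d\chi$ has rank exactly $D$ off $Z$. Moreover $\dim\chi(Z)\le D-2$. For points with infinite stabilizer this follows from \ref{A2}, and the rest of $Z$ is a union of orbits of dimension $\dim G$.

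It follows that the closed set $\chi^{-1}(\chi(Z))$ has codimension at least two. Its complement $\Omega$ is connected. The fibers of $\chi$ in $\Omega$ are manifolds of dimension $\dim G$, so each connected piece of a fiber lies in one orbit.

For $H\in\Omega$, the image of a small neighborhood of $H$ defines a germ $M_H$ of an analytic $D$-manifold at $\chi(H)$. Call $H$ \emph{doubled} if there is $H'\notin GH$ with $\chi(H')=\chi(H)$ and $M_{H'}=M_H$. Since $G$ is compact, this is an open condition.

It is also closed in $\Omega$. Let $H_j\to H\in\Omega$ be doubled, with partners $H_j'$. By properness we may assume $H_j'\to H'\in\Omega$. The manifolds $M_H$ and $M_{H'}$ share open subsets arbitrarily close to $\chi(H)$, so they agree by analyticity. If $H'\in GH$, we may assume $H'=H$. Then $H_j$ and $H_j'$ eventually lie in one connected piece of a fiber, which is impossible. So $H$ is doubled.

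By \ref{A4}, no point of $\Omega$ is doubled. Near any inequivalent pair $H,H'\in\Omega$ with equal images, $M_H\cap M_{H'}$ is therefore a proper analytic subset of $M_H$. Covering these pairs by countably many neighborhoods shows that the nonrigid points have measure zero. They form a semialgebraic set, so they lie in an algebraic hypersurface.
\end{proof}

\section{Eigenvalue Asymptotics in the Many-Body Case}\label{sec:asym}

Fix $k,q\ge2$, put $m=12$ and $r=10q^{10k}$, and let $n$ be large.

\subsection{Configurations and Moves}
The standard basis $|s\rangle$ is indexed by \emph{configurations} $s\in\{0,\dots,q-1\}^n$. Write $d(s,t)$ for the Hamming distance and $|s|=d(s,0)$. For $a\ne0$, let $x_{i,a}(s)$ be the indicator of $s_i=a$. The products of these variables over distinct sites form a basis of the functions of $s$. Let $\cP_j$ be the space of functions of degree at most $j$. We identify functions with diagonal operators.

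A \emph{move} $\alpha$ consists of a set of $|\alpha|\in[1,k]$ sites, its \emph{support}, together with initial and final values there that differ at each of these sites. We also call it an $|\alpha|$-move. If it applies to $s$, the result is $s^\alpha$. The reverse move is $\bar\alpha$.

An operator $B$ is $k$-local exactly when the following hold: its diagonal lies in $\cP_k$, its entries vanish at distance greater than $k$, and each \emph{amplitude}
\[
B_\alpha=\langle s^\alpha|B|s\rangle
\]
has degree at most $k-|\alpha|$ as a function of the sites outside the support.

A \emph{triangle} $\triangle=\{\alpha,\beta\}$ is a pair of moves applying to a common $s$ with $1\le d(s^\alpha,s^\beta)\le k$. Its support is the union of theirs. We write $B_\triangle$ and $B_{\bar\triangle}$ for the products of amplitudes around $s,s^\alpha,s^\beta$ in the two directions. A \emph{face} is a set of configurations obtained by fixing at most $r$ sites. It \emph{carries} a move or a triangle if it fixes the support at the initial values.

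\subsection{A Substitute for the Quasimomentum}
Given $u_{i,a}\in\C^m$, define
\[
L(s)=\sum_{i,a}x_{i,a}(s)\,u_{i,a}\in\C^m,\qquad u_\alpha=L(s^\alpha)-L(s).
\]

\begin{lemma}\label{lem:free}
There is a finite set $\cC\subset\cP_r$, whose only constant element is $1$, such that for generic $u$:
\begin{enumerate}[label={\rm(\roman*)}]
\item for $j\le r$, the functions $cL^\mu$ with $c\in\cC$ and $\deg c+|\mu|\le j$ span $\cP_j$;
\item the functions $cL^\mu$ with $c\in\cC$ and $|\mu|\le n^{k+1}$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Both properties are Zariski open in $u$, so one example suffices.

First take a block of $n'$ sites, and let $N$ count the sites with value $1$. For $q=2$ we recall the harmonic decomposition; see \cite{FM}. Let $U$ be multiplication by $\sum x_i$ followed by deletion of the terms that are not multilinear. Call the kernel of $\sum\partial_{x_i}$ \emph{harmonic}. These two operators generate a copy of $\mathfrak{sl}_2$. Hence each multilinear form of degree $j$ is uniquely a sum $\sum U^{j-i}c_i$, with $c_i$ harmonic of degree $i\le\min(j,n'-j)$.

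This has two consequences. A homogeneous basis of the harmonic polynomials of degree at most $r$ satisfies (i) with $N$ in place of $L$. It also remains independent on the slice $\{N=j\}$ for $r\le j\le n'-r$, because the values of $c_i$ there are the coefficients of $U^{j-i}c_i/(j-i)!$.

For general $q$, multiply each monomial in the $x_{i,a}$ with $a\ge2$ by such a basis in the variables $x_{i,1}$ of the remaining sites. Keep the products of degree at most $r$. The spanning property persists. Independence on $\{N=j\}$ holds for $r\le j\le n'-2r$. Indeed, in a nontrivial relation, choose a minimal monomial that occurs, fix its sites accordingly, and give the other sites values in $\{0,1\}$. This reduces the claim to $q=2$.

Now let $M=k+2$ and $n'=\lfloor n/(mM)\rfloor$. Split the sites into $mM$ blocks of size at least $n'$, with counting functions $N_{a,l}$ for $a\le m$ and $l\le M$. Put
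\[
b=\lfloor n'/(r+2)\rfloor,\qquad L_a=\sum_{l=1}^M b^{\,l-1}N_{a,l}.
\]
Let $\cC$ consist of the products, of degree at most $r$, of one function from each block's family and a monomial in the $N_{a,l}$ with $l\ge2$. Then (i) holds.

By independence on slices, a relation as in (ii) yields polynomials $R$ in the variables $N_{a,l}$ that vanish at all integer points of $[r,n'-2r]^{mM}$. Each has degree at most $n^{k+1}$ in $L$ and at most $r$ in the remaining coordinates $N_{a,l}$, $l\ge2$. Take an integer point with coordinates in $[2r,2r+b)$. Add to it
\[
\sum_{a}\sum_{l<M}t_{a,l}(be_{a,l}-e_{a,l+1}),\qquad t_{a,l}\in\{0,\dots,r\}.
\]
The resulting points stay in the box and form a grid in one level set of $L$. So $R$ vanishes on that whole level set. The values of $L$ obtained in this way form a grid of side $b^M>n^{k+1}$. Hence $R=0$.
\end{proof}

From now on $u$ is generic. In particular, Lemma~\ref{lem:free} holds for the free sites of every face, and any $m$ of the $u_{i,a}$ are independent. Also, up to five differences $L(s)-L(t)$ are independent whenever the corresponding vectors $x(s)-x(t)$ are.

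On a face, every $P\in\cP_j$ with $j\le r$ has a unique expansion
\begin{equation}\label{eq:expand}
P=\sum_{c\in\cC}c\,P_c(L),\qquad P_c\in\C[\xi_1,\dots,\xi_m],\quad \deg P_c\le j-\deg c.
\end{equation}
In particular, a polynomial in $L$ of degree at most $r$ has the same degree as a function on the face.

\begin{definition}
For an ideal $I\subset\C[\xi]$, we write $P\equiv0\pmod I$ on a face if every $P_c$ in \eqref{eq:expand} lies in $I$.
\end{definition}

\subsection{Energy Denominators}
Our distinguished points are the operators $h=\phi(L)\in\cP_k$, where $\phi\in\C[\xi]$ has degree at most $k$. Let $\phi^{\rm top}$ be its part of degree $k$, and put
\[
\Delta_\alpha(\xi)=\phi(\xi+u_\alpha)-\phi(\xi).
\]
The part of degree $k-1$ of this polynomial is $\partial_{u_\alpha}\phi^{\rm top}$. We also write $\Delta_\alpha$ for the function $\Delta_\alpha(L(s))$, which equals $h(s^\alpha)-h(s)$ where $\alpha$ applies.

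\begin{lemma}\label{lem:adm}
All $\phi$ outside an algebraic cone of codimension at least two have the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $u_{\alpha_1},\dots,u_{\alpha_j}$ are independent and $j\le5$, then the forms $\partial_{u_{\alpha_i}}\phi^{\rm top}$ are independent and irreducible. If $j\le2$, the $\Delta_{\alpha_i}$ generate a prime ideal of height $j$, whose elements of degree at most $k-1$ are their linear combinations.
\item There is at most one pair of configurations on which $h$ takes equal values.
\item If a triangle $\{\alpha,\beta\}$ and a third move $\gamma$ apply to a common configuration, then $\Delta_\gamma\notin(\Delta_\alpha,\Delta_\beta)$. When $k=2$, the triangles whose support is one particular pair of sites may be exceptions.
\end{enumerate}
For generic $\phi$ there are no exceptions in {\rm(b)} or {\rm(c)}.
\end{lemma}

We call such $\phi$ \emph{admissible}, and we call configurations and triangles other than the exceptions \emph{good}.

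\begin{proof}
(a) Let $W$ be a complement of the span of the $u_{\alpha_i}$, and let $f_i$ be the restriction of $\partial_{u_{\alpha_i}}\phi^{\rm top}$ to $W$. The linear map $\phi\mapsto(f_i)$ is onto the $j$-tuples of forms of degree $k-1$. Dependent tuples have codimension at least $m-2j+1\ge2$.

Let $j\le2$. At a given point of $\mathbb PW$, the vanishing of the $f_i$ together with the dependence of their differentials has codimension $\dim\mathbb PW+1$. Outside codimension two, there are therefore only finitely many such points. The $f_i$ then define a complete intersection of dimension at least two with isolated singularities. It is normal and connected, so they generate a prime ideal. The case $j=1$ gives irreducibility.

Give the coordinates of $W$ weight two and the others weight one. The components of highest weight of the $\Delta_{\alpha_i}$ are the $f_i$. These form a regular sequence, so they generate the initial ideal. The remaining assertions of (a) follow.

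(b) No three of the points $L(s)$ are collinear, so any four impose independent conditions on quadratic polynomials. The hyperplanes $\{\phi:h(s)=h(t)\}$ are therefore distinct.

(c) By (a), we may assume that the vectors $x(\cdot)$ of $s,s^\alpha,s^\beta,s^\gamma$ satisfy an affine relation. All four of its coefficients are nonzero. Each site then either takes one value on the four configurations or splits them into two pairs with coefficient sums zero. At least two different splittings are needed to separate the configurations. They force the coefficients to be proportional to $(1,-1,-1,1)$, which excludes the third splitting. So the configurations form a parallelogram whose sides $a,b$ have disjoint supports.

A signed sum of $\Delta_\alpha,\Delta_\beta,\Delta_\gamma$ is then a second difference of $\phi$, of degree at most $k-2$. If $\Delta_\gamma$ lies in the ideal, this sum vanishes by (a), so $\partial_{u_a}\partial_{u_b}\phi^{\rm top}=0$. For $k\ge3$ this has codimension at least two. For $k=2$, the triangle contains a diagonal of the parallelogram, so $a$ and $b$ change one site each. The condition is then a hyperplane, and different pairs of sites give different hyperplanes.
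\end{proof}

Let $I$ be $(\Delta_\alpha)$, or $(\Delta_\alpha,\Delta_\beta)$ for a triangle. By \eqref{eq:expand} and (a), on any face,
\begin{equation}\label{eq:low}
P\in\cP_{k-1},\ \ P\equiv0\!\!\pmod I\quad\Longrightarrow\quad P\in\Span\{\text{generators of }I\}.
\end{equation}
If in addition $P\in\cP_{k-2}$, then $P=0$.

\subsection{The Expansion and Its Residues}
For good $s$, let $E_s$ be the holomorphic eigenvalue, defined near $h$, with $E_s(h)=h(s)$. Write $B_0$ for the diagonal of $B$. The Rayleigh--Schr\"odinger series begins
\begin{equation}\label{eq:RS}
\begin{split}
E_s(h+\eps B)={}&h(s)+\eps B_0(s)-\eps^2\sum_\alpha\frac{B_\alpha B_{\bar\alpha}}{\Delta_\alpha}
+\eps^3\sum_{\triangle=\{\alpha,\beta\}}\frac{B_\triangle+B_{\bar\triangle}}{\Delta_\alpha\Delta_\beta}\\
&+\eps^3\sum_\alpha\frac{B_\alpha B_{\bar\alpha}\,(B_0(s^\alpha)-B_0(s))}{\Delta_\alpha^2}+O(\eps^4).
\end{split}
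\end{equation}
Here and below, sums run over the moves and triangles that apply to $s$. Numerators are extended by zero where these do not apply, and they have degree at most $3k$. The expansion is locally uniform in $h$ and $B$, and it may be differentiated in $B$.

\begin{prop}\label{prop:res}
Let $\phi_j\to\phi$ with $\phi$ admissible, and let $\Delta^j_\gamma$ be the denominators of $\phi_j$. Let $P^j,P^j_\gamma,P^j_\triangle\in\cP_r$ be numerators as above, not necessarily bounded. Let $Y$ be a face.
\begin{enumerate}[label={\rm(\roman*)}]
\item Suppose that $P^j+\sum_\gamma P^j_\gamma/\Delta^j_\gamma\to0$ at every good $s\in Y$. If $Y$ carries $\alpha$ and $P^j_\alpha\to P$, then $P\equiv0\pmod{\Delta_\alpha}$ on $Y$.
\item Suppose that, at every good $s\in Y$,
\[
P^j+\sum_\gamma\frac{P^j_\gamma}{\Delta^j_\gamma}+\sum_{\{\gamma,\gamma'\}}\frac{P^j_{\{\gamma,\gamma'\}}}{\Delta^j_\gamma\Delta^j_{\gamma'}}\to0.
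\]
If $Y$ carries a good triangle $\{\alpha,\beta\}$ and $P^j_{\{\alpha,\beta\}}\to P$, then $P\equiv0\pmod{\Delta_\alpha,\Delta_\beta}$ on $Y$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (ii). Let $I=(\Delta_\alpha,\Delta_\beta)$. Choose $\vartheta\notin I$ of degree at most two that vanishes at $L(s)$ for the configurations that are not good. Multiply the sum by $\vartheta\prod_\gamma\Delta^j_\gamma$, where $\gamma$ runs over the moves that apply somewhere in $Y$, and insert \eqref{eq:expand}. The result is a function $\sum_c c\,R^j_c(L)$ that tends to zero on all of $Y$. There are $O(n^k)$ moves, so $\deg R^j_c=O(n^k)$. Lemma~\ref{lem:free}(ii) gives $R^j_c\to0$.

Let $\xi$ be a smooth point of the zero set of $I$. By the implicit function theorem, there are common zeros $\xi_j\to\xi$ of $\Delta_\alpha^j$ and $\Delta^j_\beta$. Only the term of $\{\alpha,\beta\}$ contributes to $R^j_c(\xi_j)$. Hence $P_c\,\vartheta\prod_{\gamma\ne\alpha,\beta}\Delta_\gamma$ vanishes at every such $\xi$. Since $I$ is prime, Lemma~\ref{lem:adm}(c) gives $P_c\in I$.

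The proof of (i) is the same. There $\Delta_\gamma\notin(\Delta_\alpha)$ by Lemma~\ref{lem:adm}(a).
\end{proof}

\begin{remark}\label{rem:extra}
The proof of (i) allows $O(n^k)$ further terms whose denominators are fixed polynomials of degree at most $k$ not divisible by $\Delta_\alpha$.
\end{remark}

\section{Applications to the Critical Locus}\label{sec:crit}

\begin{lemma}\label{lem:A2}
Assumption \ref{A2} holds.
\end{lemma}

\begin{proof}
If the stabilizer of $H$ is infinite, then after conjugation $H$ commutes with a nonconstant $\psi\in\cP_1$. All moves that change $\psi$ then have amplitude zero. This defines one of finitely many subspaces.

Some $1$-move $\alpha$ changes $\psi$. The vanishing of its amplitude imposes at least $2(n-1)(q-1)$ real conditions. For each $1$-move $\beta$ at another site, $\alpha$ combined with one of $\beta,\bar\beta$ also changes $\psi$. This imposes at least $(n-1)q(q-1)$ more. Finally, $(n-1)(q-1)(q+2)\ge\dim G+2$ for $n\ge q+4$.
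\end{proof}

Fix $V\in S$ with zero diagonal and constant amplitudes of modulus one. We choose their arguments, one for each pair $\{\alpha,\bar\alpha\}$, to be rationally independent together with $\pi$. In particular, no $V_\triangle$ is real.

We need two elementary facts.
\begin{enumerate}[label={\rm($F_{\arabic*}$)}]
\item\label{F1} Every cycle of $1$-moves is a sum of one-site triangles and two-site squares.
\item\label{F2} A function of degree at most $r$ on many sites that is invariant under all $k$-moves is constant.
\end{enumerate}
The first holds in any product of complete graphs. For the second, note that a $2$-move is a composition of two $k$-moves. On each Boolean subcube that uses all the sites, the function therefore depends only on parity. Parity has full degree, so the function is constant.

\begin{prop}\label{prop:lin}
Let $\phi_j\to\phi$ with $\phi$ admissible, and put $h=\phi(L)$. Let $\eps_j\downarrow0$, and let $B_j,B_j'\to V$ and $K_j\to K$ in $S_\C$. Suppose that, for every good $s$,
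\[
\int_0^1dE_s\bigl(\phi_j(L)+\eps_j((1-t)B_j+tB_j')\bigr)[K_j]\,dt=0.
\]
Then $K$ lies in
\[
\mathcal N=\{[a,h]+[\psi,V]:\ a\text{ is $1$-local},\ \psi\in\cP_1\},
\]
a space of dimension at most $\dim G$.
\end{prop}

\begin{proof}
The dimension bound holds because diagonal $a$ and constant $\psi$ contribute nothing.

Differentiate \eqref{eq:RS} and integrate in $t$. The lowest order shows that the diagonal of $K$ vanishes at all but two configurations. A nonzero element of $\cP_k$ has at least $2^{n-k}$ nonzero values, so this diagonal is zero. The derivative of the last sum in \eqref{eq:RS} therefore tends to zero.

Put $\theta_\alpha=K_\alpha/V_\alpha$, and let $\theta_\triangle$ be the sum of $\theta$ around $\triangle$. Apply Proposition~\ref{prop:res} to the next two orders and use \eqref{eq:low}. On the faces that carry $\alpha$, or a good triangle $\triangle=\{\alpha,\beta\}$, we obtain
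\[
\theta_\alpha+\theta_{\bar\alpha}\in\C\Delta_\alpha,\qquad
V_\triangle\theta_\triangle+\overline{V_\triangle}\,\theta_{\bar\triangle}\in\Span(\Delta_\alpha,\Delta_\beta).
\]
The denominator of the third side is $\Delta_\beta-\Delta_\alpha$, and $V_\triangle$ is not real. Hence
\begin{equation}\label{eq:closed}
\theta_\alpha+\theta_{\bar\alpha}\in\C\Delta_\alpha,\qquad\theta_\triangle\in\Span(\Delta_\alpha,\Delta_\beta).
\end{equation}

Only $1$-moves have amplitudes of degree $k-1$. Let $\alpha,\beta$ be $1$-moves at sites $i\ne l$, where $\{i,l\}$ is not the exceptional pair. Apply \eqref{eq:closed} to the triangle with consecutive sides $\alpha,\beta$ and to the one with consecutive sides $\alpha,\bar\beta$. Terms of degree $k-1$ in the other sites do not depend on the values at $i$ and $l$. For these terms, both $\theta_\alpha+\theta_\beta$ and $\theta_\alpha-\theta_\beta$ lie in the span of $\Delta_\alpha,\Delta_\beta$. Thus $\theta_\alpha$ agrees with some $\lambda_l\Delta_\alpha+\mu_l\Delta_\beta$ in these terms.

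Compare two choices $l,l'$ on the sites outside $\{i,l,l'\}$. Lemma~\ref{lem:adm}(a) gives $\mu_l=0$ and $\lambda_l=\lambda_{l'}=:\lambda$. Every monomial of degree $k-1$ avoids some allowed $l$, so $\theta_\alpha-\lambda\Delta_\alpha\in\cP_{k-2}$.

Subtracting a commutator $[a,h]$ changes each $1$-move amplitude by an arbitrary multiple of $\Delta_\alpha$ and preserves \eqref{eq:closed}. We may thus assume that every $\theta_\alpha$ lies in $\cP_{k-2}$. Both expressions in \eqref{eq:closed} are then zero.

The sum of $\theta$ around a square vanishes too. For $k\ge3$ a square is a union of two good triangles, and for $k=2$ the $\theta_\alpha$ are constants. By \ref{F1}, there is a function $\psi$ with
\[
\theta_\alpha(s)=\psi(s^\alpha)-\psi(s)
\]
for all $1$-moves. Good triangles extend this identity to all moves, by induction on $|\alpha|$. For a $2$-move on the exceptional pair, use a triangle of $2$-moves through a third site.

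Since $\theta$ is constant on each $k$-move, the $\theta_\alpha$ with $|\alpha|=1$ are invariant under $k$-moves at other sites. They are constant by \ref{F2}. So $\psi\in\cP_1$ and $K=[\psi,V]$.
\end{proof}

\begin{lemma}\label{lem:A3}
Assumption \ref{A3} holds.
\end{lemma}

\begin{proof}
Choose generic $\varphi_0,\varphi_1$, so that all their nontrivial linear combinations are admissible, and put $h_i=\varphi_i(L)$. Under $SU(q)^n$, the space $S_\C$ is a sum of inequivalent irreducible representations $\mathfrak{sl}_q^{\otimes A}$, one for each set $A$ of at most $k$ sites. The function $L_1^{|A|}$ has a nonzero component in the summand of $A$. So the generic $h_1$ has a nonzero component in every summand, and $Gh_1$ spans $S_\C$.

If \ref{A3} failed, compactness would give nonregular points $\phi_j(L)+\eps_jB_j$ with $\phi_j\to\phi$ admissible, $\eps_j\downarrow0$ and $B_j\to V$. At these points $\ker d\chi$ has dimension greater than $\dim G$, so it contains a unit vector $K_j\perp\mathcal N$. A simple eigenvalue is a holomorphic function of $\chi$, so $dE_s[K_j]=0$ for good $s$. Any limit point of the $K_j$ contradicts Proposition~\ref{prop:lin} with $B_j'=B_j$.
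\end{proof}

\section{Applications to Isospectral Pairs}\label{sec:pairs}

It remains to verify \ref{A4}. Let $\Pi$ be the orthogonal projection onto the $k$-local operators, and let $P_s=|s\rangle\langle s|$. Then
\[
\tr(P_s\,\Pi P_t)=q^{-n}\sum_{|A|\le k}\prod_{i\in A}(q\delta_{s_it_i}-1)=q^{-n}F(d(s,t)),
\]
where $F$ is a polynomial of degree $k$. Its value $F(w)$ is the coefficient of $y^k$ in
\[
(1+(q-1)y)^{n-w}(1-y)^{w-1}.
\]
It follows that $F(0)>F(1)>F(w)$ for $2\le w\le n$, with one exception.

In the \emph{even qubit case}, where $q=2$ and $k$ is even, we have $F(w)=F(n+1-w)$ for $1\le w\le n$, so $F(n)=F(1)$. In that case, let $\tau_i$ be the linear involution of $\mathbb Z_2^n$ that flips all sites other than $i$ when $s_i=1$. It preserves $F(d(s,t))$, so it commutes with $\Pi$ on diagonal operators. Thus $h\circ\tau_i\in\cP_k$ is isospectral to $h$ for every $h\in\cP_k$.

For qubits, the inequality in the next proof is known: it was considered in \cite{WG}, and the tree argument is that of \cite{JKMN,ACKK}. We need it for every $q$.

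\begin{lemma}\label{lem:product}
For rank one projections $P$, the difference $\|\Pi P_0\|^2-\|\Pi P\|^2$ is at least a positive constant times the squared distance from $P$ to the product states.
\end{lemma}

\begin{proof}
Let $\sigma_a$, $1\le a<q^2$, be traceless Hermitian matrices with $\tr\sigma_a\sigma_b=q\delta_{ab}$. Let $\ell_j$ be the sum of $(\tr P\sigma)^2$ over all products $\sigma$ of $j$ such matrices at distinct sites. Then $\|\Pi P\|^2=q^{-n}\sum_{j\le k}\ell_j$. We claim that
\[
\ell_j\le(q-1)^j\binom nj,
\]
which is the value for product states.

Place distinct sites at the internal vertices of a $(q^2-1)$-ary tree of depth $j$. Each leaf $\lambda$ determines a product $\sigma_\lambda$ along its path from the root. For real $y$ we have $\|\sum y_a\sigma_a\|_{\rm op}^2\le(q-1)|y|^2$. Simultaneous diagonalization then gives
\[
\Bigl\|\sum\sigma_a\otimes Y_a\Bigr\|_{\rm op}^2\le(q-1)\sum\|Y_a\|_{\rm op}^2
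\]
for commuting Hermitian $Y_a$. Operators on different subtrees commute, so by induction $\|\sum y_\lambda\sigma_\lambda\|_{\rm op}^2\le(q-1)^j|y|^2$. Hence $\sum_\lambda(\tr P\sigma_\lambda)^2\le(q-1)^j$. Averaging over all placements proves the claim.

Let $\rho_i$ be the one-site marginals of $P$. The deficit for $j=1$ is $q\sum(1-\tr\rho_i^2)$. Moreover,
\[
\sum(1-\tr\rho_i^2)\ge\sum(1-\|\rho_i\|_{\rm op})\ge1-\tr PQ,
\]
where $Q$ projects onto the product of top eigenvectors of the $\rho_i$.
\end{proof}

Given $\eps_j\downarrow0$, we say that a sequence in $S$ is \emph{centered at $h$} if it has the form $h+\eps_jB_j+\eps_j^2D_j$, with $B_j$ off-diagonal, $D_j$ diagonal, and both bounded.

\begin{prop}\label{prop:locate}
There are real, possibly nongeneric, $u_*,\phi_*$ such that every real $h\in\cP_k$ near $h_*=\phi_*(L_*)$ has the following property. Let $H_j$ be centered at $h$, and let $H_j'\in S$ be isospectral to $H_j$. After passing to a subsequence and applying elements of $G$, the sequence $H_j'$ is centered at $h\circ\tau$. Here $\tau$ is the identity or, in the even qubit case, possibly some $\tau_i$.
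\end{prop}

\begin{proof}
\emph{Step 1: an extremal problem.} Let $\mathcal T=\{t:F(|t|)=F(1)\}$ and $\mathcal E=\Span\{|t\rangle:t\in\mathcal T\}$. This is the second eigenspace of $\Pi P_0$. Group the configurations with $|t|=1$ into blocks according to their nonzero site. In the even qubit case, $\mathbf1=(1,\dots,1)$ is one more block. Choose generic $c_t>0$ such that the values in each block are consecutive in the ordered list, and put $R_*=\sum c_tP_t$.

On the unitary orbit $\cM$ of the pair $(P_0,R_*)$, write
\[
\|\Pi(P+\delta R)\|^2=\Phi_0+\delta\Phi_1+\delta^2\Phi_2.
\]
Put $\cM_{-1}=\cM$, and let $\cM_j$ be the set where $\Phi_j|_{\cM_{j-1}}$ attains its maximum $m_j$. We check two things for each $j$. On $\cM_{j-1}$, the deficit $m_j-\Phi_j$ dominates a multiple of the squared distance to $\cM_j$. On $\cM_j$, the differential of $\Phi_j:\cM\to\R$ vanishes.

For $j=0$ this is Lemma~\ref{lem:product}. By symmetry we may now take $P=P_0$.

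The function $\Phi_1=2\tr(R\,\Pi P_0)$ is maximal exactly when $R$ has range $\mathcal E$, and the spectral gap gives the quadratic bound. For such $R$ we have $[\Pi P_0,R]=0$. Also $\Pi R$ preserves $|s|$, so $[\Pi R,P_0]=0$. Hence $d\Phi_1=0$ on $\cM_1$.

Next let $R$ have range $\mathcal E$, with diagonal blocks $R^{(i)}$. The off-diagonal matrix units of $\mathcal E$ have mutually orthogonal projections, with squared norms $\beta_{d(s,t)}$, where
\[
\beta_j=q^{j-n}\sum_{l\le k-j}\binom{n-j}l(q-1)^l.
\]
Here $\beta_1=q^{-n}(F(0)-F(1))$, and $\beta_1>\beta_j$ for $j\ge2$. In the even qubit case $F(n-1)=F(2)$. Since $\tr R$ and $\tr R^2$ are fixed, we get
\[
\Phi_2={\rm const}+q^{-n}(F(1)-F(2))\sum_i(\tr R^{(i)})^2-{\sum_{s,t}}'(\beta_1-\beta_{d(s,t)})|R_{st}|^2,
\]
where the last sum runs over $s,t$ in different blocks.

By Ky Fan's inequality, the block traces of $R$ are majorized by those of $R_*$. So the maximizers are block diagonal, and their blocks have the same spectra as those of $R_*$, in some order. The last sum gives the quadratic bound, because $R$ is within a constant times its off-block norm of a block diagonal matrix with the same eigenvalues. Up to $G$, a maximizer is diagonal. It then commutes with $\Pi R$, so $d\Phi_2=0$ on $\cM_2$.

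Let $d_j$ be the distance to $\cM_j$. Comparing a point of $\cM$ with a nearest point of $\cM_{j-1}$ gives
\[
m_j-\Phi_j\ge c(d_j-d_{j-1})^2-Cd_{j-1}d_j\ge c'd_j^2-C'd_{j-1}^2.
\]
Sum these inequalities with weights $\delta^j$, and fix a small $\delta>0$. Then $\|\Pi(P+\delta R)\|^2$ is maximal exactly on $\cM_2$, with deficit at least $c'\delta^2d_2^2$.

Define on $S$ the function
\begin{align*}
g(H)&=\tfrac12\|H\|^2-\max_{\cM}\tr H(P+\delta R)\\
&=\tfrac12\min_{\cM}\bigl(\|H-\Pi(P+\delta R)\|^2-\|\Pi(P+\delta R)\|^2\bigr).
\end{align*}
By the first formula, $g$ depends only on the spectrum. By the second, its minimum set is the union of the orbits $G(h_*\circ\tau)$, where $h_*=\Pi(P_0+\delta R_*)$. It grows at least quadratically in the distance to that set.

\emph{Step 2: the form of $h_*$.} Put $w=|s|$, and index the $c_t$ with $|t|=1$ as $c_{i,a}$. Let $L'=\sum_{s_i\ne0}\sum_ac_{i,a}$ and $L''=\sum_{s_i\ne0}c_{i,s_i}$. Then
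\begin{align*}
\sum_{|t|=1}c_tF(d(s,t))={}&F(w+1)\sum_{|t|=1}c_t+(F(w)-F(w+1))L'\\
&+(F(w-1)-F(w))L''.
\end{align*}
So $h_*$ is a polynomial of degree at most $k$ in the three additive functions $w,L',L''$, as required.

We claim that $h_*(s)$ is a simple eigenvalue when $|s|\le k$. Suppose that $h_*(s')=h_*(s)$. As $c$ is generic and $\delta$ is small,
\[
F(d(s,t))=F(d(s',t))\qquad\text{for all }t\in\{0\}\cup\mathcal T.
\]
The generating function shows that $F$ decreases strictly on an interval $[0,\kappa n]$ with $\kappa>0$. It also gives $F(w)/F(1)=(1-\frac{qw}{(q-1)n})^k+o(1)$, uniformly in $w$. Hence $|s'|=o(n)$ or, in the even qubit case, $n-|s'|=o(n)$.

In the first case $d(s,t)=d(s',t)$ for all $|t|\le1$, so $s=s'$. In the second case $F(d(s',\mathbf1))>F(|s'|)$, whereas $F(d(s,\mathbf1))<F(|s|)$. This is a contradiction, and the claim follows. In particular the largest $1+\dim\mathcal E$ eigenvalues of $h_*$ are simple, so $g$ is smooth near its minimum set.

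\emph{Step 3: nearby Hamiltonians.} For $H$ near the minimum set, let $\widehat H\in\cP_k$ be the unique function whose value at each $s$ with $|s|\le k$ is the eigenvalue of $H$ near $h_*(s)$. Then $\widehat H$ and
\[
J(H)=g(H)-g(\widehat H)
\]
are smooth spectral invariants. For $H=h'\circ\tau+B$, with $h'$ near $h_*$ and $B$ off-diagonal, we have $\widehat H=h'+O(\|B\|^2)$ and $J(H)=O(\|B\|^2)$.

Since $dg(h_*)=0$, the Hessian of $J$ in $B$ at $h_*\circ\tau$ equals that of $g$. It is positive definite on the off-diagonal $B$ normal to the orbit at that point. For such $B$, we therefore have $J\ge c\|B\|^2$ in a neighborhood.

Because $g(H_j')=g(H_j)$, the operator $H_j'$ is near the minimum set. After applying an element of $G$, it has the form $h_j'\circ\tau+\widetilde B_j$ with $\widetilde B_j$ off-diagonal and normal to the orbit. Now $J(H_j')=J(H_j)=O(\eps_j^2)$ gives $\widetilde B_j=O(\eps_j)$. Then $\widehat{H_j'}=\widehat{H_j}$ gives $h_j'=h+O(\eps_j^2)$.
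\end{proof}

Fix generic real $u$ near $u_*$, and then generic real $\phi$ near $\phi_*$. Proposition~\ref{prop:locate} applies to $h=\phi(L)$, and all configurations and triangles are good.

\begin{lemma}\label{lem:nonlin}
Let $B\in S$ be off-diagonal. Suppose that
\begin{equation}\label{eq:nonlin}
|B_\alpha|^2\equiv1\pmod{\Delta_\alpha},\qquad
\Rea B_\triangle\equiv\Rea V_\triangle\pmod{\Delta_\alpha,\Delta_\beta}
\end{equation}
for all moves $\alpha$ and triangles $\triangle=\{\alpha,\beta\}$, on all faces carrying them. Then, for some anti-Hermitian $1$-local $a$, the operator $B+[a,h]$ is conjugate to $V$ or $V^T$ by a product of diagonal one-site unitaries.
\end{lemma}

\begin{proof}
Adding $[a,h]$ changes the $1$-move amplitudes by multiples of $\Delta_\alpha$, and it preserves \eqref{eq:nonlin}. We first use this freedom to make each amplitude depend on boundedly many sites.

\emph{Step 1: long moves.} The amplitudes of $k$-moves are constants. Let $|\alpha|=k-1$, so that $B_\alpha=y+iz$ with real $y,z\in\cP_1$.

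If $k\ge4$, then \eqref{eq:low} gives $y^2+z^2=1$. If $k=3$, it gives $y^2+z^2-1=\lambda\Delta_\alpha$. Split the free sites into two halves, and form the matrix of coefficients of the quadratic monomials that meet both. On the left it has rank at most two. For $\Delta_\alpha$ it has rank at least three, because the leading form is irreducible and the $u_{i,a}$ of each half span $\C^m$. So again $y^2+z^2=1$. In both cases, the coefficients of $(y,z)$ at different sites are orthogonal in $\R^2$. Thus $B_\alpha$ depends on at most two sites.

If $k=2$, then \eqref{eq:expand} gives $y^2+z^2-\Delta_\alpha Q=1$ with real $Q\in\cP_1$. The coefficients of $(y,z,\Delta_\alpha,Q)$ at different sites are orthogonal for a form of signature $(3,1)$. Their third entries are nonzero, by genericity. At most four sites have a coefficient vector that is not null. Orthogonal null vectors are parallel, so some $B_\alpha-\lambda\Delta_\alpha$ depends on at most four sites.

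\emph{Step 2: short moves.} Let $|\gamma|=j\le k-2$. Form a $k$-move that performs $\gamma$ on $\lceil j/2\rceil$ of its sites and changes $k-\lceil j/2\rceil$ sites outside its support. With $\gamma$ it forms a triangle whose third side has length $k-1$ or $k$. Choose four such moves $\alpha_l$, with disjoint sets of outside sites.

Let $T$ consist of all these sites, together with the sites on which the amplitudes of long moves supported there depend. Then $|T|\le5k+2q^{10k}$. On each face that fixes $T$ and carries $\gamma$, with the $\alpha_l$ adapted to that face, \eqref{eq:low} gives
\[
\Rea(\zeta_lB_\gamma)-\Rea V_{\triangle_l}\in\Span(\Delta_\gamma,\Delta_{\alpha_l}),\qquad l=1,\dots,4,
\]
with constants $|\zeta_l|=1$.

The functions $1,\Delta_\gamma,\Delta_{\alpha_1},\dots,\Delta_{\alpha_4}$ are independent, and the numbers $|\Rea V_{\triangle_l}|$ are distinct. So $\zeta_l\ne\pm\zeta_{l'}$ for $l\ne l'$. Solving for $B_\gamma$ from the first two relations and from the last two, we find that $B_\gamma\in\Span(1,\Delta_\gamma)$ on the face.

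The coefficient $\lambda$ of $\Delta_\gamma$ is determined by terms of degree $k-1$. It is therefore the same on all these faces, and it is zero unless $j=1$. So $B_\gamma-\lambda\Delta_\gamma$ depends only on the sites in $T$.

\emph{Step 3: phases.} Subtract the multiples of $\Delta_\alpha$ found above. Each expression in \eqref{eq:nonlin} now becomes constant after fixing at most $r$ sites. So the congruences are equalities at every configuration. Put $\omega_\alpha=B_\alpha/V_\alpha$. Then $|\omega_\alpha|=1$, and around each triangle of configurations the product of $\omega$ is $1$ or $V_\triangle^{-2}$. In the second case, call the triangle \emph{reversed}.

The product of $\omega$ over the four oriented faces of a tetrahedron is one. A configuration $s$ and its neighbors at distance one form a complete graph whose edges are distinct moves. By independence of the phases of $V$, either all of its triangles are reversed or none is. Record this by a sign $\sigma(s)$.

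Next, view a two-site square with its diagonals as a tetrahedron. The two faces containing a diagonal must be of the same kind, since otherwise the phase of that diagonal would not cancel. So $\sigma$ is invariant under $2$-moves. It is therefore constant, or else $q=2$ and it changes under every $1$-move. The latter is impossible, because the product around a given triangle depends on at most $r$ sites. After transposing $B$ if necessary, none of these triangles is reversed.

By \ref{F1}, $\omega_\alpha(s)=\psi(s^\alpha)/\psi(s)$ for $|\alpha|\le2$, where $|\psi|=1$. A longer move lies in two triangles whose other sides are shorter and whose values $V_\triangle$ are independent over $\R$. The two real parts determine its amplitude, so the identity extends to all moves by induction. As in Proposition~\ref{prop:lin}, \ref{F2} shows that $\omega_\alpha$ is constant for each $1$-move. So $\psi$ is a product of one-site functions, and $B=\psi V\psi^{-1}$.
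\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:abstract} and Lemmas~\ref{lem:A2} and \ref{lem:A3}, only \ref{A4} remains. If it fails, nonrigid points are dense. Then there are
\[
H_j=h+\eps_jB_j+\eps_j^2D_j,\qquad B_j\to V,
\]
centered at $h$, with isospectral partners $H_j'\notin GH_j$. By Proposition~\ref{prop:locate}, we may assume that
\[
H_j'=h\circ\tau+\eps_jB_j'+\eps_j^2D_j',\qquad B_j'\to B.
\]

Suppose first that $\tau=\tau_i$. On the face $s_i=0$ we have $\tau s=s$, so we may compare the second order terms of \eqref{eq:RS} for $H_j$ and $H_j'$ at $s$. Let $\alpha$ be the move that flips site $i$. For $H_j'$, a move $\gamma$ that avoids $i$ has denominator $\Delta_\gamma$. A move that involves $i$ has denominator $\phi(v-\xi)-\phi(\xi)$ for a constant vector $v$. This polynomial has degree at most $k-1$, since $k$ is even. It is linearly independent of $\Delta_\alpha$ for suitable linear $\phi$, hence for generic $\phi$, so it is not divisible by $\Delta_\alpha$. Only $H_j$ thus contributes a pole along $\Delta_\alpha=0$. Proposition~\ref{prop:res}(i) and Remark~\ref{rem:extra} give $1=|V_\alpha|^2\equiv0\pmod{\Delta_\alpha}$, which is false.

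So $\tau$ is the identity, and $E_s(H_j)=E_s(H_j')$ for all $s$. For centered sequences, the last sum in \eqref{eq:RS} contributes $O(\eps_j^4)$. Divide the difference of the two expansions by $\eps_j^2$ and by $\eps_j^3$. Proposition~\ref{prop:res} shows that $B$ satisfies \eqref{eq:nonlin}. Take $a$ from Lemma~\ref{lem:nonlin}. Conjugating $H_j'$ by $e^{\eps_ja}$ and by a diagonal product unitary, and transposing if necessary, we obtain $H_j'-H_j=o(\eps_j)$.

Finally, replace $H_j'$ by a point of its orbit nearest to $H_j$. The last estimate persists. Put
\[
K_j=(H_j'-H_j)/\|H_j'-H_j\|,
\]
and assume $K_j\to K$. Minimality gives $K_j\perp[a,H_j]$ for all $1$-local $a$. For $\psi\in\cP_1$ we have $[\psi,H_j]=\eps_j[\psi,B_j]$. Hence the unit vector $K$ is orthogonal to $\mathcal N$. On the other hand, $E_s(H_j')=E_s(H_j)$ is the hypothesis of Proposition~\ref{prop:lin}, so $K\in\mathcal N$. This contradiction proves \ref{A4} and the theorem.
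\end{proof}

\end{document}
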